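\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=27mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\bk}{\mathbf{k}}\newcommand{\bl}{\mathbf{l}}
\newcommand{\bm}{\mathbf{m}}\newcommand{\bn}{\mathbf{n}}\newcommand{\be}{\mathbf{e}}
\newcommand{\BZ}{\mathbb{Z}}\newcommand{\BR}{\mathbb{R}}\newcommand{\BC}{\mathbb{C}}
\newcommand{\fg}{\mathfrak{g}}\newcommand{\fk}{\mathfrak{k}}\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fn}{\mathfrak{n}}\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}\newcommand{\fs}{\mathfrak{s}}
\newcommand{\cA}{\mathcal{A}}\newcommand{\cD}{\mathcal{D}}\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}\newcommand{\cO}{\mathcal{O}}\newcommand{\cP}{\mathcal{P}}
\newcommand{\rT}{\mathrm{T}}
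\newcommand{\End}{\operatorname{End}}\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Tr}{\operatorname{Tr}}\newcommand{\tr}{\operatorname{tr}}
\newcommand{\pair}[2]{\langle\!\langle #1,#2\rangle\!\rangle}

\title{Norms of vector valued holomorphic discrete series\\ representations with arbitrary minimal $K$-type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give closed formulas for the invariant inner product and the reproducing kernel of a holomorphic discrete series representation on each $K$-isotypic component, with no restriction on the group, the minimal $K$-type or the multiplicities. We also prove Nakahama's conjecture on $E_{6(-14)}$, and classify the minimal $K$-types for which the inner products can be diagonalized independently of the parameter.
\end{abstract}

\section{Introduction}
Our aim is to extend the Faraut--Kor\'anyi norm formula to all vector-valued holomorphic discrete series representations.

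Let $G/K\simeq D\subset\fp^+$ be an irreducible bounded symmetric domain of rank $r$ and dimension $n$, and let $(\tau,V)$ be an irreducible $K$-module. For large real $\lambda$ the function
\[ K_\lambda(z,w)=h(z,w)^{-\lambda}\tau(B(z,w)), \]
where $h$ is the generic norm and $B$ is the Bergman operator, is the reproducing kernel of a holomorphic discrete series representation in $\cO(D,V)$. Its $K$-finite vectors are the polynomials $\cP(\fp^+,V)$. On them the invariant inner product is related to the Fischer inner product, which does not involve $\lambda$, by
\[ \langle f,g\rangle_\lambda=\langle S_\lambda^{-1}f,g\rangle_F \]
for a $K$-equivariant operator $S_\lambda$. The problem is to find $S_\lambda$. For $G=SU(1,1)$ the binomial series for $(1-z\bar w)^{-\lambda}$ shows that $S_\lambda z^m=(\lambda)_mz^m$, where $(\lambda)_m=\lambda(\lambda+1)\cdots(\lambda+m-1)$. In general $S_\lambda$ is polynomial in $\lambda$ in each degree, and its kernel and signature govern reducibility and unitarizability.

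The scalar case was settled by Faraut--Kor\'anyi \cite{FK0}, and some vector-valued cases by \O rsted--Zhang \cite{OZ} and Hwang--Liu--Zhang \cite{HLZ}. The most extensive results known to us are due to Nakahama \cite{N}, who considered the following pairs. Here $V$ is listed up to a character, and both $q\ge s$ and $q<s$ are allowed.
\begin{center}
\begin{tabular}{|c|l|}\hline
$G$ & $V$\\ \hline
$Sp(r,\BR)$ & $\bigwedge^k(\BC^r)^\vee$\\
$SU(q,s)$ & $\BC\boxtimes V'$, with $V'$ any irreducible $U(s)$-module\\
$SO^*(2s)$ & $S^k(\BC^s)$ or $S^k(\BC^s)^\vee$\\
$Spin_0(2,n)$, $n$ even & highest weight $(k,\ldots,k,\pm k)$, $k\in\frac12\BZ_{\ge0}$\\
$Spin_0(2,n)$, $n$ odd & highest weight $(k,\ldots,k)$, $k\in\{0,\frac12\}$\\
$E_{6(-14)}$ & the spherical harmonics $\cH^k(\BR^{10})$\\
$E_{7(-25)}$ & $\BC$\\ \hline
\end{tabular}\\[3pt]
Table 1
\end{center}
For these pairs $S_\lambda$ is a scalar on each isotypic component. The scalars are determined in \cite{N}, except for $E_{6(-14)}$, where a formula is conjectured. For arbitrary $V$, Jantzen's formula \cite{Jan} gives the determinants of $S_\lambda$, and so in principle the scalar on a $K$-type of multiplicity one, but not the operator on larger multiplicity spaces. Vector coherent state theory \cite{RRC,R} gives a recursion in the degree.

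To state our formula we need some notation, which is explained in Sections 2 and 3. Let $e$ be a maximal tripotent, and $\Omega=L/K_L$ the associated symmetric cone, with Gamma function $\Gamma_\Omega$. The multiplicity space $\cE_W$ of a $K$-type $(\sigma,W)$ consists of the equivariant polynomials $\Phi:\fp^+\to\Hom(W,V)$, and $\Phi$ is determined by $\Phi(e)$. Let $L$ act on $\Hom(W,V)$ by $\psi\mapsto\tau(l^*)^{-1}\psi\,\sigma(l)^{-1}$, and let $\Pi_\bn$ be the projections onto the spherical isotypic components. They are defined in particular for $W=V$. Finally let $\{\zeta_i\}$ be an orthonormal basis of the Peirce $\frac12$-space of $e$, and put $Y_i=d\tau(2e\Box\zeta_i)$.

\begin{theorem}[Theorem \ref{key}]\label{A}
For every $G$, $V$, $W$ and $\Phi\in\cE_W$,
\[ (S_\lambda\Phi)(e)=\sum_{\bl,\bn}\frac{\Gamma_\Omega(\lambda+\bn)}{\Gamma_\Omega(\lambda+\bl)}\,
\Pi_\bn\Bigl(\sum_\alpha\frac{(-1)^{|\alpha|}}{\alpha!}\,Y^\alpha\,(\Pi_\bl I_V)\,(\partial_\zeta^\alpha\Phi)(e)\Bigr). \]
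All sums are finite, and only $\alpha=0$ occurs if $G$ is of tube type. The inner product $\langle\cdot,\cdot\rangle_\lambda$ on $\cE_W$ is given by the companion formula \eqref{gram}.
\end{theorem}

The key theorem \cite[Theorem 3.1]{N} assumes irreducibility under $K_L$ and uniqueness of a spherical constituent, and it contains unspecified coefficients. Theorem \ref{A} has no such hypotheses or coefficients. Its only input is the set of Clebsch--Gordan projections $\Pi_\bn$, which do not depend on $\lambda$. We do not evaluate these in general. As an illustration we do so for holomorphic one-forms on every tube domain, including that of $E_{7(-25)}$, and obtain explicit $r\times r$ matrices (Theorem \ref{forms}).

The second result is the formula conjectured in \cite[Section 5.5]{N}.

\begin{theorem}[Theorem \ref{e6}]\label{B}
Let $G=E_{6(-14)}$ and $V=\BC_{-k/2}\boxtimes\cH^k(\BR^{10})$. On the $K$-type $W_{\bm,\bk}$ described in \eqref{e6types},
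\[ \frac{\|f\|_\lambda^2}{\|f\|_F^2}=\frac{(\lambda)_k(\lambda-3)_k}
{(\lambda)_{m_1+k_1+k_2}(\lambda-3)_{m_2+k_1+k_3}(\lambda-4)_{k_2+k_3+k_4}(\lambda-7)_{k_4}}. \]
\end{theorem}

The third result says that no further pair $(G,V)$ admits a description by such ratios, so that an operator formula is unavoidable in Theorem \ref{A}.

\begin{theorem}[Theorem \ref{class}]\label{C}
The space $\cP(\fp^+,V)$ has a decomposition into irreducible $K$-modules which is orthogonal for all large $\lambda$ if and only if $(G,V)$ is in Table 1.
\end{theorem}

A different commutativity problem for the same bundles, that of the invariant differential operators, is studied in \cite{HZZ}.

Section 2 fixes the notation. Section 3 contains the proof of Theorem \ref{A} and recalls the recursion in the degree. Section 4 treats tube domains, and Section 5 treats $E_{6(-14)}$. Theorem \ref{C} is proved in Section 6, and Section 7 records consequences for the analytic continuation.

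\section{Preliminaries}
General references for this section are \cite{FK,L} and \cite[Section 2]{N}.

\subsection{Root decomposition}
Let $\fg$ be a simple Lie algebra of Hermitian type, with $\fg^\BC=\fp^+\oplus\fk^\BC\oplus\fp^-$. Let $X\mapsto-X^*$ be the conjugation with respect to the compact real form. We normalize the invariant bilinear form $\langle\cdot,\cdot\rangle$ so that long roots have squared length $2$. For $x,y,z\in\fp^+$ put
\[ (x|y)=\langle x,y^*\rangle,\quad x\Box y=\tfrac12[x,y^*]\in\fk^\BC,\quad \{x,y,z\}=(x\Box y)z,\quad Q(x)y=\{x,y,x\}. \]
Then, for $X\in\fk^\BC$,
\begin{equation}\label{jordan}
\langle X,2x\Box y\rangle=(Xx|y),\qquad [x\Box y,u\Box v]=\{x,y,u\}\Box v-u\Box\{y,x,v\}.
\end{equation}

Let $\gamma_1,\ldots,\gamma_r$ be the strongly orthogonal roots of $\fp^+$, starting from the highest root. Choose unit root vectors $e_1,\ldots,e_r$ and put $e=\sum e_j$. We have $\fp^+=\fp^+_\rT\oplus\fp^+_\perp$, where $e\Box e$ acts by $1$ and $\frac12$ respectively. The space $\fp_\rT^+=\bigoplus_{i\le j}\fp^+_{ij}$ is the complexification of the Euclidean Jordan algebra $\fn^+=\{x:Q(e)x=x\}$, which has unit $e$, trace $\tr$, determinant $\Delta$ and symmetric cone $\Omega$. Put
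\[ d=\dim\fp^+_{12},\quad n=\dim\fp^+,\quad n_\rT=\dim\fp^+_\rT,\quad b=\frac{n-n_\rT}{r},\quad p=\frac{n+n_\rT}{r}. \]
The group $G$ is of tube type if and only if $\fp_\perp^+=0$.

Let $\tilde K^\BC$ be the simply connected group with Lie algebra $\fk^\BC$. By a $K$-module we mean a finite-dimensional holomorphic representation $\tau$ of $\tilde K^\BC$ with an inner product such that $\tau(k)^*=\tau(k^*)$. The character $\chi$ is defined by $d\chi(2x\Box y)=(x|y)$.

Let $K_L\subset L\subset\tilde K^\BC$ be the connected subgroups with Lie algebras $\fk_\fl=[\fn^+\Box e,\fn^+\Box e]$ and $\fl=\fk_\fl\oplus(\fn^+\Box e)$. Then $\Omega=Le\simeq L/K_L$. For $a\in\fn^+$ we have $a\Box e=e\Box a$, and we set $P(\exp a)=\exp(2a\Box e)\in L$. Thus $P(le)=ll^*$ for $l\in L$, and $\chi(P(x))=\Delta(x)$.

The Bergman operator $B(z,w)=I-2z\Box w+Q(z)Q(w)$ lifts to $\tilde K^\BC$, with $B(z,0)=1$, when the product of the spectral norms of $z$ and $w$ is less than $1$. We have $h(z,w)=\chi(B(z,w))$. For small $v,w$, the identity JP33 of \cite{L} states that
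\begin{equation}\label{JP33}
B(z,v+w)=B(z,v)B(z^v,w),\qquad z^v=B(z,v)^{-1}(z-Q(z)v)=z+Q(z)v+O(|v|^2).
\end{equation}
Identities of this kind lift from $GL(\fp^+)$ to $\tilde K^\BC$ by continuity, since $\fk^\BC$ acts faithfully on $\fp^+$.

\begin{lemma}\label{peirce}
Let $\zeta\in\fp^+_\perp$.
\begin{enumerate}
\item[(1)] If $\zeta$ and $y\in\fn^+$ are small, then $B(e,y+\zeta)=\exp(-2e\Box\zeta)P(e-y)$.
\item[(2)] For $l\in L$ we have $\mathrm{Ad}(l)(e\Box\zeta)=e\Box l\zeta$.
\end{enumerate}
\end{lemma}
\begin{proof}
By the Peirce rules $Q(e)\zeta=0$, and $Q(e)Q(\zeta)=(e\Box\zeta)^2=0$ on $\fp^+$. Hence $B(e,\zeta)=\exp(-2e\Box\zeta)$ and $e^\zeta=e$. The spectral decomposition of $y$ gives $B(e,y)=P(e-y)$, so (1) follows from \eqref{JP33}. Assertion (2) is clear for $l\in K_L$. For $a\in\fn^+$, \eqref{jordan} gives $[e\Box\zeta,e\Box a]=-e\Box\{\zeta,e,a\}$. This reads $[a\Box e,e\Box\zeta]=e\Box((a\Box e)\zeta)$, and (2) follows by exponentiation.
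\end{proof}
The elements $e\Box\zeta$ commute with each other, because the product of any two of them vanishes on $\fp^+$.

\subsection{Polynomials and Gamma functions on Jordan algebras}
By the Hua--Kostant--Schmid theorem, $\cP(\fp^+)=\bigoplus_\bm\cP_\bm$. Here $\bm$ runs over the set $\BZ^r_{++}$ of partitions with at most $r$ parts, and $\cP_\bm$ is irreducible with lowest weight $-\sum m_j\gamma_j$. We identify a scalar $\lambda$ with $(\lambda,\ldots,\lambda)$ and write
\[ \Gamma_\Omega(\bn)=(2\pi)^{(n_\rT-r)/2}\prod_{j=1}^r\Gamma\bigl(n_j-\tfrac d2(j-1)\bigr),\qquad
(\lambda)_\bm=\frac{\Gamma_\Omega(\lambda+\bm)}{\Gamma_\Omega(\lambda)}. \]
For $\bn\in\BR^r$ with $n_j-n_{j+1}\in\BZ_{\ge0}$, put $\cP_\bn(\Omega)=\Delta^{n_r}\cP_{\bn-n_r}|_\Omega$. We use three known facts.

First, the spaces $\cP_\bn(\Omega)$ are pairwise inequivalent, and they are all the finite-dimensional irreducible $L$-submodules of $C^\infty(\Omega)$ with real degree of homogeneity. This is the Cartan--Helgason theorem; see \cite[Theorem XII.2.2]{FK}. Second, for $f\in\cP_\bn(\Omega)$, $y\in\Omega$ and large $\lambda$,
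\begin{equation}\label{gindikin}
\int_\Omega e^{-(x|y)}f(x)\Delta(x)^{\lambda-n_\rT/r}dx=\Gamma_\Omega(\lambda+\bn)\Delta(y)^{-\lambda}f(y^{-1})
\end{equation}
by \cite[Lemma XI.2.3]{FK}. Third, for an integrable $K$-invariant function $f$ on $\fp^+$,
\begin{equation}\label{polar}
\frac1{\pi^n}\int_{\fp^+}f(w)dw=\frac1{\Gamma_\Omega(n/r)}\int_\Omega f(x^{1/2})\Delta(x)^bdx
\end{equation}
by \cite[Proposition X.3.4]{FK} and \cite[Lemma 3.2]{N}.

Let $(\tau,V)$ and $(\sigma,W)$ be $K$-modules. We let $L$ act on $\Hom(W,V)$ by
\[ l\bullet\psi=\tau(l^*)^{-1}\psi\,\sigma(l)^{-1}. \]
The adjoint of $l\bullet$ for the Hilbert--Schmidt inner product is $l^*\bullet$. So this representation is completely reducible, and its isotypic components are orthogonal. Let $\Pi_\bn$ be the projection onto the component whose type is dual to $\cP_\bn(\Omega)$.

The $K_L$-fixed vectors form the space $\Hom_{K_L}(W,V)$. Each such $\psi$ defines a function $[\psi]$ on $\Omega$ by $[\psi](le)=l\bullet\psi$. By the first fact, $\psi=\sum_\bn\Pi_\bn\psi$, and the entries of $[\Pi_\bn\psi]$ lie in $\cP_\bn(\Omega)$. Define an operator on $\Hom_{K_L}(W,V)$ by
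\[ \Gamma_W(\lambda)=\sum_\bn\Gamma_\Omega(\lambda+\bn)\Pi_\bn. \]
Then \eqref{gindikin} becomes
\begin{equation}\label{laplace}
\int_\Omega e^{-(x|y)}[\psi](x)\Delta(x)^{\lambda-n_\rT/r}dx=\Delta(y)^{-\lambda}[\Gamma_W(\lambda)\psi](y^{-1}).
\end{equation}
For $W=V$ we have $[I_V](x)=\tau(P(x))^{-1}$, and we put
\[ A_\lambda=\Gamma_V(\lambda)^{-1}I_V=\sum_\bl\frac{\Pi_\bl I_V}{\Gamma_\Omega(\lambda+\bl)}\in\End_{K_L}(V). \]

\section{Norm computation: General theory}
\subsection{Holomorphic discrete series representation}
From now on $(\tau,V)$ is irreducible. The universal covering group of $G$ acts on $\cO(D,V)$, viewed as the space of holomorphic sections of the bundle with fiber $V\otimes\chi^{-\lambda}$; see \cite[Section 3.1]{N}. Up to a character, $K$ acts by $f\mapsto\tau(k)f(k^{-1}\,\cdot)$. An element $v\in\fp^+$ acts by $-\partial_v$, and $v^*\in\fp^-$ acts by
\[ \cD_v=\partial_{Q(z)v}-2d\tau(z\Box v)+\lambda(z|v). \]
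For large real $\lambda$ the invariant inner product and the Fischer inner product are
\begin{align*}
\langle f,g\rangle_\lambda&=\frac{c_\lambda}{\pi^n}\int_D\bigl(\tau(B(w,w))^{-1}f(w),g(w)\bigr)h(w,w)^{\lambda-p}dw,\\
\langle f,g\rangle_F&=\frac1{\pi^n}\int_{\fp^+}(f(w),g(w))e^{-(w|w)}dw.
\end{align*}
The constant $c_\lambda$ is chosen so that they agree on constant functions. The reproducing kernel of the first is then $K_\lambda(z,w)=h(z,w)^{-\lambda}\tau(B(z,w))$.

For an antiholomorphic germ $g$ at $0$ and a holomorphic polynomial $f$, both possibly operator-valued, put
\[ \pair gf=\sum_\alpha\frac1{\alpha!}(\bar\partial^\alpha g)(0)\,(\partial^\alpha f)(0) \]
in orthonormal coordinates. If $g$ is a polynomial, this is the Gaussian integral of $gf$. For vectors $x,v$ and an invertible linear map $l$ we have
\begin{equation}\label{rules}
\begin{gathered}
\pair{e^{(x|\cdot)}g}{f}=\pair g{f(x+\cdot)},\qquad \pair{g\circ l^*}{f\circ l^{-1}}=\pair gf,\\
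\pair g{(\cdot|v)f}=\pair{\bar\partial_vg}f.
\end{gathered}
\end{equation}
For $\lambda\in\BC$ and $f\in\cP(\fp^+,V)$ define
\[ (S_\lambda f)(z)=\pair{K_\lambda(z,\cdot)}f. \]
This operator commutes with $K$, preserves the degree, and is polynomial in $\lambda$ in each degree. Let $\lambda$ be large, and let $\{f_i\}$ be a homogeneous orthonormal basis for $\langle\cdot,\cdot\rangle_\lambda$. Then $K_\lambda(z,w)=\sum f_i(z)f_i(w)^*$, so $S_\lambda f=\sum\langle f,f_i\rangle_Ff_i$. Therefore
\begin{equation}\label{S}
\langle f,g\rangle_\lambda=\langle S_\lambda^{-1}f,g\rangle_F.
\end{equation}

\subsection{Key theorem}
For an irreducible $K$-module $(\sigma,W)$, let $\cE_W$ be the space of polynomials $\Phi:\fp^+\to\Hom(W,V)$ such that
\[ \Phi(kw)=\tau(k)\Phi(w)\sigma(k)^{-1}\qquad(k\in\tilde K^\BC). \]
The map $\Phi\otimes\xi\mapsto\Phi(\cdot)\xi$ identifies $\cE_W\otimes W$ with the $W$-isotypic component of $\cP(\fp^+,V)$. Thus $S_\lambda$ acts on $\cE_W$. Since the orbit $\tilde K^\BC e$ is open, $\Phi$ is determined by $\Phi(e)\in\Hom_{K_L}(W,V)$.

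For either inner product put $\langle\Phi,\Psi\rangle=\sum_i\langle\Phi\xi_i,\Psi\xi_i\rangle$, where $\{\xi_i\}$ is an orthonormal basis of $W$. By Schur's lemma $\langle\Phi\xi,\Psi\xi'\rangle=\langle\Phi,\Psi\rangle(\xi,\xi')/\dim W$. Write $\Phi=\sum\Phi_\bm$, where $\Phi_\bm$ has entries in $\cP_\bm$, and set $\tilde\Phi=\sum(n/r)_\bm\Phi_\bm$. Finally fix an orthonormal basis $\{\zeta_i\}$ of $\fp_\perp^+$. We use multi-index notation for the commuting operators $Y_i=d\tau(2e\Box\zeta_i)$ and for the derivatives $\partial_{\zeta_i}$.

\begin{theorem}\label{key}
Let $V$ and $W$ be arbitrary irreducible $K$-modules, and let $\Phi,\Psi\in\cE_W$.
\begin{enumerate}
\item[(1)] The operator
\[ \psi_\lambda=\sum_\alpha\frac{(-1)^{|\alpha|}}{\alpha!}Y^\alpha A_\lambda\,(\partial_\zeta^\alpha\Phi)(e) \]
belongs to $\Hom_{K_L}(W,V)$, and as meromorphic functions of $\lambda$,
\begin{equation}\label{main}
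(S_\lambda\Phi)(e)=\Gamma_W(\lambda)\psi_\lambda.
\end{equation}
\item[(2)] We have $\langle\Phi,\Psi\rangle_F=\Tr(\tilde\Phi(e)\Psi(e)^*)$. For large $\lambda$, and hence for the meromorphic continuations,
\begin{align}
\langle\Phi,\Psi\rangle_\lambda&=c_\lambda\sum_{\bl,\bn}\frac{\Gamma_\Omega(\lambda+\bl-\frac nr)}{\Gamma_\Omega(\lambda+\bn)}
\Tr\bigl((\Pi_\bl I_V)\,\tilde\Phi(e)\,(\Pi_\bn\Psi(e))^*\bigr),\label{gram}\\
c_\lambda^{-1}&=\frac1{\dim V}\sum_\bl\frac{\Gamma_\Omega(\lambda+\bl-\frac nr)}{\Gamma_\Omega(\lambda+\bl)}\|\Pi_\bl I_V\|_{\mathrm{HS}}^2.\notag
\end{align}
\end{enumerate}
\end{theorem}

The proof of (1) starts by writing the kernel as the Laplace transform of an operator-valued density, an idea found in \cite{GK,C,HN}; see also \cite{C2}. The proof of (2) follows the convolution argument of \cite{FK} and \cite[Section 3.2]{N}, but applies it before taking the trace. This is what makes the hypotheses of \cite{N} unnecessary.

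\begin{proof}
We may take $\lambda$ real and large. The entries of any $[\psi]$ are sums of polynomials multiplied by real powers of $\Delta$, so all the integrals below converge absolutely.

(1) For $\zeta=\sum t_i\zeta_i$ put $U(\zeta)=\tau(\exp(-2e\Box\zeta))=\exp(-\sum\bar t_iY_i)$. Then
\[ \psi_\lambda=\pair{U(\zeta)}{A_\lambda\Phi(e+\zeta)}_\zeta, \]
where the subscript means that the pairing is taken on $\fp_\perp^+$.

Let $l\in L$ and $x=le$. We have $[A_\lambda](x)=\tau(l^*)^{-1}A_\lambda\tau(l)^{-1}$ and $\Phi(x+\zeta)=\tau(l)\Phi(e+l^{-1}\zeta)\sigma(l)^{-1}$. Lemma \ref{peirce}(2) gives $U(\zeta)\tau(l^*)^{-1}=\tau(l^*)^{-1}U(l^*\zeta)$. By the second rule in \eqref{rules},
\begin{equation}\label{covariance}
\begin{split}
\pair{U(\zeta)}{[A_\lambda](x)\Phi(x+\zeta)}_\zeta
&=\tau(l^*)^{-1}\pair{U(l^*\zeta)}{A_\lambda\Phi(e+l^{-1}\zeta)}_\zeta\,\sigma(l)^{-1}\\
&=l\bullet\psi_\lambda.
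\end{split}
\end{equation}
Taking $l\in K_L$ shows that $\psi_\lambda$ is $K_L$-fixed. Hence \eqref{covariance} equals $[\psi_\lambda](x)$.

Next, $d\chi(e\Box\zeta)=0$. For small $y\in\fn^+$ and $\zeta\in\fp_\perp^+$, Lemma \ref{peirce}(1) and \eqref{laplace} therefore give
\begin{align*}
K_\lambda(e,y+\zeta)&=U(\zeta)\,\Delta(e-y)^{-\lambda}[I_V]\bigl((e-y)^{-1}\bigr)\\
&=\int_\Omega e^{-\tr x}e^{(x|y)}U(\zeta)[A_\lambda](x)\Delta(x)^{\lambda-n_\rT/r}dx.
\end{align*}
The first and last expressions are antiholomorphic in $y$, so they agree for all small $y\in\fp^+_\rT$. We pair them with $\Phi$. This involves only finitely many derivatives at the origin, and these may be taken under the integral sign. The first rule in \eqref{rules} and \eqref{covariance} yield
\[ (S_\lambda\Phi)(e)=\int_\Omega e^{-\tr x}[\psi_\lambda](x)\Delta(x)^{\lambda-n_\rT/r}dx. \]
By \eqref{laplace} this is $\Gamma_W(\lambda)\psi_\lambda$.

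(2) Let $x\in\Omega$ and $m=P(x^{1/4})$. Since $x^{1/2}=m^{-1}x=me$ and $m^*=m$,
\begin{equation}\label{half}
\Phi(x^{1/2})\Psi(x^{1/2})^*=\tau(m)^{-1}\Phi(x)\Psi(e)^*\tau(m).
\end{equation}
Also, by \eqref{gindikin},
\begin{equation}\label{tilde}
\int_\Omega e^{-\tr x}\Phi(x)\Delta(x)^bdx=\Gamma_\Omega(n/r)\tilde\Phi(e).
\end{equation}
Together with \eqref{polar}, these give the formula for $\langle\Phi,\Psi\rangle_F$.

For $x\in\Omega\cap(e-\Omega)$ we have $B(x^{1/2},x^{1/2})=P(e-x)$, which commutes with $m$. So \eqref{polar} and \eqref{half} give
\[ \langle\Phi,\Psi\rangle_\lambda=\frac{c_\lambda}{\Gamma_\Omega(n/r)}\Tr\bigl(J(e)\Psi(e)^*\bigr), \]
where, for $y\in\Omega$,
\[ J(y)=\int_{\Omega\cap(y-\Omega)}\tau(P(y-x))^{-1}\Phi(x)\,\Delta(y-x)^{\lambda-p}\Delta(x)^bdx. \]
The substitution $x\mapsto lx$ has Jacobian $\Delta(le)^{n_\rT/r}$, and shows that $J(le)=\Delta(le)^{\lambda-n_\rT/r}\,l\bullet J(e)$. In particular $J(e)$ is $K_L$-fixed, and $\int_\Omega e^{-\tr y}J(y)dy=\Gamma_W(\lambda)J(e)$.

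On the other hand, $J$ is the convolution of $[I_V]\Delta^{\lambda-p}$ and $\Phi\Delta^b$ on $\Omega$. By \eqref{laplace} and \eqref{tilde} we obtain
\[ \Gamma_W(\lambda)J(e)=\Gamma_\Omega(n/r)\,\bigl(\Gamma_V(\lambda-\tfrac nr)I_V\bigr)\,\tilde\Phi(e). \]
Solving for $J(e)$ and using the self-adjointness of $\Pi_\bn$ gives \eqref{gram}. The formula for $c_\lambda$ is the case $W=V$, $\Phi=\Psi=I_V$.
\end{proof}

If $\{\Phi_i\}$ is a basis of $\cE_W$ with $\langle\Phi_i,\Phi_j\rangle_F=\delta_{ij}\dim W$, then the $W$-component of $K_\lambda(z,w)$ is $\sum_i(S_\lambda\Phi_i)(z)\Phi_i(w)^*$. So (1) is the expansion of the reproducing kernel. If $I_V=\Pi_\bl I_V$ and $\Phi(e)=\Pi_\bn\Phi(e)$ for a single pair $(\bl,\bn)$, then (2) gives the ratio of norms $\Gamma_\Omega(\lambda+\bl)/\Gamma_\Omega(\lambda+\bn)$, as in \cite[Corollary 3.4]{N}. For trivial $V$ we recover the formula $S_\lambda|_{\cP_\bm}=(\lambda)_\bm$ of \cite{FK0}.

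\subsection{Recurrence relation}
The next lemma is the recursion of vector coherent state theory \cite{RRC,R}. It is analogous to the spectrum generating method of \cite{BOO}. We include a proof in our notation.

Let $\Lambda$ and $\mu_\bm$ be the highest weights of $V$ and $\cP_\bm$, and let $\rho_\fk$ be half the sum of the positive compact roots. Put
\[ C(\mu)=\langle\mu,\mu+2\rho_\fk\rangle,\qquad c(\bm)=\sum_j\Bigl(\binom{m_j}2-\frac d2(j-1)m_j\Bigr). \]
Let $T$ be the operator on $\cP(\fp^+,V)$ which acts on the constituents of $\cP_\bm\otimes V$ with highest weight $\mu$ by the scalar
\begin{equation}\label{t}
t(\bm,\mu)=c(\bm)+\tfrac12\bigl(C(\mu)-C(\mu_\bm)-C(\Lambda)\bigr).
\end{equation}
Let $\ell_v$ denote multiplication by $(z|v)$.

\begin{lemma}\label{rec}
\begin{enumerate}
\item[(1)] $S_\lambda\ell_v=\cD_vS_\lambda$, and $\cD_v=\lambda\ell_v+[T,\ell_v]$.
\item[(2)] In degree $N$ we have $S_\lambda=\lambda^N+\lambda^{N-1}T+(\text{lower powers of }\lambda)$.
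\item[(3)] $C(\mu_\bm)-4c(\bm)$ depends only on $|\bm|$.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{JP33}, $K_\lambda(z,v+w)=K_\lambda(z,v)K_\lambda(z^v,w)$. Differentiating at $v=0$ shows that $\bar\partial_v$ in the variable $w$ and $\cD_v$ in the variable $z$ have the same effect on $K_\lambda$. By \eqref{rules}, $S_\lambda\ell_v=\cD_vS_\lambda$.

Take an orthonormal basis $\{u_i\}$ of $\fp^+$, and set
\[ \cA=\frac12\sum_{i,j}(Q(z)u_i|u_j)\partial_{u_i}\partial_{u_j},\qquad T'=\cA-2\sum_id\tau(z\Box u_i)\partial_{u_i}. \]
Since $(Q(z)u|v)$ is symmetric in $u$ and $v$, we have $[\cA,\ell_v]=\partial_{Q(z)v}$. Hence $\cD_v=\lambda\ell_v+[T',\ell_v]$. Induction on $N$ now gives (2) with $T'$ in place of $T$. For trivial $V$, comparison with $(\lambda)_\bm$ shows that $\cA=c(\bm)$ on $\cP_\bm$.

Let $\{X_a\}$ and $\{X^a\}$ be dual bases of $\fk^\BC$, which acts on $\cP(\fp^+)$ by $\pi(X)=-\partial_{Xz}$. By \eqref{jordan}, $T'-\cA=\sum_a\pi(X_a)\otimes d\tau(X^a)$. The eigenvalue of this operator is the second term of \eqref{t}, so $T'=T$. In the same way, the second order part of the Casimir operator $\sum_a\pi(X_a)\pi(X^a)$ is $4\cA$, and its first order part is a multiple of the Euler operator. This gives (3).
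\end{proof}

\section{Norm computation: Tube type case}
When $G$ is of tube type, \eqref{main} takes the form
\begin{equation}\label{tube}
(S_\lambda\Phi)(e)=\Gamma_W(\lambda)\Bigl(\bigl(\Gamma_V(\lambda)^{-1}I_V\bigr)\circ\Phi(e)\Bigr).
\end{equation}
We apply it to a family with multiplicities. Let $r\ge2$, $\theta=d/2$ and $V=(\fp^+)^\vee$, so that $\cP(\fp^+,V)$ is the space of polynomial one-forms. We identify $V$ with $\fp^+$ by the form $\tr(xy)$. Then $\tau(l^*)^{-1}=l$ for $l\in L$, and $[I_V](x)=P(x)$.

Let $x\otimes x$ be the operator $y\mapsto\tr(xy)x$. The operator $\cA$ of the preceding proof sends $(x|u)(x|v)$ to $(Q(x)u|v)$, so $\cA(x\otimes x)=P(x)$. Its eigenvalues on $\cP_{(2)}$ and $\cP_{(1,1)}$ are $1$ and $-\theta$. The corresponding components of $P(x)$ are therefore
\[ \frac{P(x)+\theta\,x\otimes x}{1+\theta}\qquad\text{and}\qquad\frac{\theta\,(P(x)-x\otimes x)}{1+\theta}. \]
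Evaluating at $e$ gives $\Pi_{(2)}I_V$ and $\Pi_{(1,1)}I_V$, and hence
\begin{equation}\label{Aforms}
A_\lambda=\frac{\lambda I_V-\theta\,e\otimes e}{\Gamma_\Omega(\lambda)\,\lambda(\lambda+1)(\lambda-\theta)}.
\end{equation}

Let $W=\cP_\bm$ with $m_1>\cdots>m_r\ge1$, and let $\be_1,\ldots,\be_r$ be the standard basis of $\BZ^r$. Put
\[ x_i=m_i-\theta(i-1),\qquad w_i=\prod_{j\ne i}\frac{x_i-x_j+\theta}{x_i-x_j}\ne0. \]
The $K_L$-invariant polynomials $\varphi_\bm\in\cP_\bm$ with $\varphi_\bm(e)=1$ satisfy the Pieri formula $\tr(x)\varphi_\bm=\sum_iw_i\varphi_{\bm+\be_i}$; see \cite{Z}. For $f\in W$, let $\psi_i(f)\in V$ be the value at $e$ of the $\cP_{\bm+\be_i}$-component of the $V$-valued polynomial $f(x)x$.

\begin{theorem}\label{forms}
The space $\cE_W$ has a basis $\Phi_1,\ldots,\Phi_r$ with $\Phi_i(e)=\psi_i$, and
\[ S_\lambda\Phi_i=\frac{(\lambda)_\bm}{\lambda(\lambda+1)(\lambda-\theta)}\sum_{j=1}^r(\lambda+x_j)(\lambda\delta_{ij}-\theta w_i)\Phi_j. \]
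\end{theorem}
\begin{proof}
The function $[\psi_i](x)f$ is the $\cP_{\bm+\be_i}$-component of $f(x)x$. Hence
\[ \Gamma_W(\lambda)\psi_i=\Gamma_\Omega(\lambda)(\lambda)_\bm(\lambda+x_i)\psi_i. \]
The sum $\psi_0=\sum_{i\ge1}\psi_i$ is the map $f\mapsto f(e)e$. Averaging $f$ over $K_L$ and using the Pieri formula gives $\tr\psi_i(f)=w_if(e)$, that is, $(e\otimes e)\psi_i=w_i\psi_0$. In particular $\psi_1,\ldots,\psi_r$ are nonzero, and so linearly independent. By \eqref{Aforms}, the map $\psi\mapsto\Gamma_W(\lambda)(A_\lambda\psi)$ acts on their span by the stated matrix.

It remains to show that this span equals $\cE_W(e)=\{\Phi(e):\Phi\in\cE_W\}$. The map $f\mapsto f\,d\log\Delta$ is equivariant, and it takes polynomial values since $m_r\ge1$. So $\psi_0\in\cE_W(e)$. By \eqref{tube}, the intersection of $\cE_W(e)$ with the span is stable under the stated matrix. Removing the scalar factor and taking the coefficient of $\lambda$, we see that it is stable under $\psi_i\mapsto x_i\psi_i-\theta w_i\psi_0$, and hence under $\psi_i\mapsto x_i\psi_i$. As the $x_i$ are distinct, it contains every $\psi_i$.

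Finally, the multiplicity of $\cP_\bm$ in $\cP_{\bm'}\otimes V$ is at most that of the weight $-\sum(m_j-m'_j)\gamma_j$ in $V$. This is $1$ if $\bm-\bm'$ is some $\be_j$, and $0$ otherwise. Thus $\dim\cE_W\le r$.
\end{proof}

For instance, for $G=SU(2,2)$ and $\bm=(2,1)$ the matrix is
\[ \begin{pmatrix}(\lambda+2)(\lambda-\frac32)&-\frac12(\lambda+2)\\[2pt]-\frac32\lambda&\lambda(\lambda-\frac12)\end{pmatrix}. \]
Its determinant is $\lambda^2(\lambda^2-4)$, while its eigenvalues $\lambda^2-\frac32\pm\frac12\sqrt{4\lambda^2+9}$ are not rational functions of $\lambda$.

\section{Norm computation: $E_{6(-14)}$}
In this section $G=E_{6(-14)}$, so $\fk=\mathfrak{so}(2)\oplus\mathfrak{so}(10)$, $r=2$ and $d=6$. As in \cite[Section 5.5]{N}, we write weights as $(\mu_0;\mu_1,\ldots,\mu_5)$ in an orthogonal basis $\varepsilon_0=d\chi,\varepsilon_1,\ldots,\varepsilon_5$. Here $|\varepsilon_0|^2=\frac43$, the other $\varepsilon_i$ are unit vectors, and $\rho_\fk=(0;4,3,2,1,0)$. The weights of $\cP_{(1,0)}$ are $(-\frac34;\eta_1,\ldots,\eta_5)$, where $\eta_i=\pm\frac12$ and an odd number of the $\eta_i$ are negative. With $N=m_1+m_2$ and $\delta=\frac12(m_1-m_2)$,
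\[ \mu_\bm=\bigl(-\tfrac34N;\tfrac N2,\delta,\delta,\delta,-\delta\bigr). \]

Let $V$ have highest weight $\Lambda=(-\frac k2;k,0,0,0,0)$, with $k\in\BZ_{\ge0}$. It is shown in \cite[Section 5.5]{N} that
\begin{equation}\label{e6types}
\cP_\bm\otimes V=\bigoplus_{\substack{\bk\in(\BZ_{\ge0})^4,\ |\bk|=k\\ k_2+k_4\le m_2,\ k_3\le m_1-m_2}}W_{\bm,\bk},
\end{equation}
where $W_{\bm,\bk}$ has highest weight
\[ \mu=\mu_\bm+\nu,\qquad\nu=\bigl(-\tfrac k2;k_1-k_4,k_2,0,0,k_3\bigr). \]
Since $\mu$ determines $(\bm,\bk)$, the space $\cP(\fp^+,V)$ is multiplicity-free. Put
\begin{align*}
(a_1,a_2,a_3,a_4)&=(m_1+k_1+k_2,\ m_2+k_1+k_3,\ k_2+k_3+k_4,\ k_4),\\
(s_1,s_2,s_3,s_4)&=(0,3,4,7).
\end{align*}

\begin{theorem}\label{e6}
The operator $S_\lambda$ acts on $W_{\bm,\bk}$ by the scalar
\[ \frac{\prod_{i=1}^4(\lambda-s_i)_{a_i}}{(\lambda)_k(\lambda-3)_k}. \]
The ratio $\|f\|_\lambda^2/\|f\|_F^2$ on $W_{\bm,\bk}$ is its reciprocal.
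\end{theorem}
\begin{proof}
We first express the eigenvalue $t$ of $T$ on $W_{\bm,\bk}$ in terms of the $a_i$. By \eqref{t},
\begin{align*}
t&=c(\bm)+\langle\mu_\bm,\nu\rangle+\tfrac12(|\nu|^2-|\Lambda|^2)+\langle\nu-\Lambda,\rho_\fk\rangle\\
&=\binom{m_1}2+\binom{m_2}2-3m_2+m_1(k_1+k_2)+m_2(k_1+k_3)\\
&\qquad+\tfrac12\bigl((k_1-k_4)^2+k_2^2+k_3^2-k^2\bigr)-4(k-k_1+k_4)+3k_2.
\end{align*}
The four numbers $k_1+k_2$, $k_1+k_3$, $a_3$, $a_4$ have sum $2k$. The sum of their squares is $k^2+(k_1-k_4)^2+k_2^2+k_3^2$. It follows that
\begin{equation}\label{te6}
t=\sum_{i=1}^4\Bigl(\binom{a_i}2-s_ia_i\Bigr)-k^2+4k.
\end{equation}

We next determine how the $a_i$ change under multiplication by a linear function. In terms of $\mu$ and $N$,
\begin{align*}
2a_1&=k+\tfrac N2+\mu_1+\mu_2-\mu_5,&2a_2&=k+\tfrac N2+\mu_1-\mu_2+\mu_5,\\
2a_3&=k+\tfrac N2-\mu_1+\mu_2+\mu_5,&2a_4&=k+\tfrac N2-\mu_1-\mu_2-\mu_5.
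\end{align*}
Let $W=W_{\bm,\bk}$, and let $W'$ be a $K$-type of degree $N-1$ such that $\ell_vW'$ has a nonzero projection to $W$ for some $v$. We mark the data of $W'$ by a prime. Then $W$ occurs in $\cP_{(1,0)}\otimes W'$, so $\eta=\mu-\mu'$ is a weight of $\cP_{(1,0)}$. Since $\mu_3=\mu_4$ and $\mu_3'=\mu_4'$, we have $\eta_3=\eta_4$. Hence the signs of $(\eta_1,\eta_2,\eta_5)$ are
\[ (+,+,-),\quad(+,-,+),\quad(-,+,+)\quad\text{or}\quad(-,-,-). \]
In the $i$-th case, $a_i=a_i'+1$ and $a_j=a_j'$ for $j\ne i$. By Lemma \ref{rec}(1) and \eqref{te6},
\begin{equation}\label{step}
\mathrm{pr}_W\,\cD_v|_{W'}=(\lambda-s_i+a_i')\,\mathrm{pr}_W\,\ell_v|_{W'}.
\end{equation}
Since $S_\lambda\ell_v=\cD_vS_\lambda$, the scalar of $S_\lambda$ on $W$ is $\lambda-s_i+a_i'$ times the scalar on $W'$. The asserted formula satisfies the same relation.

For $N\ge1$ at least one such $W'$ exists, because the spaces $\ell_vW'$ span all polynomials of degree $N$. For $N=0$ we have $(a_i)=(k,k,0,0)$, and the formula gives $1$. The first assertion follows by induction on $N$, and the second follows from \eqref{S}.
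\end{proof}

\section{Classification of the diagonalizable cases}
\begin{theorem}\label{class}
The following conditions are equivalent.
\begin{enumerate}
\item[(a)] $\cP(\fp^+,V)$ is a direct sum of irreducible $K$-modules which are mutually orthogonal for $\langle\cdot,\cdot\rangle_\lambda$ for all large $\lambda$.
\item[(b)] The operators $S_\lambda$ $(\lambda\in\BC)$ commute with each other on the homogeneous polynomials of degree $2$.
\item[(c)] Up to local isomorphism and a character twist, $(G,V)$ is in Table 1.
\end{enumerate}
\end{theorem}

We prepare a lemma on $\mathfrak{so}(m,\BC)$, $m\ge3$. Let $\mathsf b$ be the invariant form on $\BC^m$, and let $u\wedge v$ be the operator $x\mapsto\mathsf b(v,x)u-\mathsf b(u,x)v$. Put $l=\lfloor m/2\rfloor$. Take a basis $\{f_j\}$ with $\mathsf b(f_i,f_j)=\delta_{i,-j}$, indexed by $\pm1,\ldots,\pm l$ and, for odd $m$, also by $0$.

\begin{lemma}\label{so}
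Suppose that $q(u)=\sum_j(u\wedge f_j)(u\wedge f_{-j})$ acts by zero on a finite-dimensional irreducible $\mathfrak{so}(m,\BC)$-module, for some isotropic $u\ne0$. Then the highest weight is $(k,\ldots,k,\pm k)$ for some $k\ge0$, and $k\le\frac12$ if $m$ is odd.
\end{lemma}
\begin{proof}
By equivariance, the operator-valued quadratic form $q$ vanishes on the whole isotropic cone. Its polarization is therefore $\mathsf b$ times a fixed operator. Evaluate it at $(f_i,f_{-i})$ and put $F_{ij}=f_i\wedge f_{-j}$. We find that the action of $\frac12\sum_j(F_{ij}F_{ji}+F_{ji}F_{ij})$ does not depend on $i$. On a highest weight vector of weight $\mu$, this element acts by
\[ q_i=\mu_i^2+\bigl(\tfrac m2-i\bigr)\mu_i+\sum_{1\le j<i}\mu_j\quad(1\le i\le l),\qquad q_0=\sum_{j=1}^l\mu_j\quad(m\text{ odd}). \]
Now $q_i-q_{i+1}=(\mu_i-\mu_{i+1})(\mu_i+\mu_{i+1}+\frac m2-i-1)$ for $1\le i<l$. For odd $m$ we also have $q_l-q_0=\mu_l(\mu_l-\frac12)$. As $\mu$ is dominant, the lemma follows.
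\end{proof}

\begin{proof}[Proof of Theorem \ref{class}]
(c)$\Rightarrow$(a). By \cite{N}, for the pairs in Table 1 either $\cP(\fp^+,V)$ is multiplicity-free, or $G=SU(q,s)$ and the ratio of norms is constant on each isotypic component. So any Fischer-orthogonal decomposition into irreducibles will do.

(a)$\Rightarrow$(b). Irreducible submodules are homogeneous. By \eqref{S} and Lemma \ref{rec}(2), $\lambda^N\langle\cdot,\cdot\rangle_\lambda$ tends to $\langle\cdot,\cdot\rangle_F$ in degree $N$ as $\lambda\to\infty$. So the summands are also Fischer-orthogonal. By \eqref{S} and Schur's lemma, $S_\lambda$ is a scalar on each of them for large $\lambda$, and hence for all $\lambda$.

(b)$\Rightarrow$(c). If $r=1$, then $G=SU(1,s)$ and every $V$ is in the table. Let $r\ge2$.

\emph{Step 1: a quadratic relation on $V$.} In degree $2$, the operator $S_0$ commutes with $T$ by Lemma \ref{rec}(2). It also commutes with the Casimir operator $C_\fk$ of $\fk^\BC$. By \eqref{t} and Lemma \ref{rec}(3), $T-\frac12C_\fk$ acts on $\cP_\bm\otimes V$, $|\bm|=2$, by a constant minus $c(\bm)$. Since $c((2))=1$ and $c((1,1))=-d/2$ are different, $S_0$ preserves $\cP_{(2)}\otimes V$.

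Put $X(z)=d\tau(z\Box e_2)$. As $(z|e_2)^2\in\cP_{(2)}$, the polynomial
\begin{equation}\label{deg2}
S_0\bigl((z|e_2)^2\xi\bigr)=4X(z)^2\xi-2X(Q(z)e_2)\xi\qquad(\xi\in V)
\end{equation}
is Fischer-orthogonal to $\cP_{(1,1)}\otimes V$. Let $y_1,\ldots,y_d$ be an orthonormal basis of $\fp_{12}^+\cap\fn^+$. The second principal minor
\[ \Delta_2(z)=(z|e_1)(z|e_2)-\tfrac12\sum_i(z|y_i)^2 \]
lies in $\cP_{(1,1)}$. So \eqref{deg2} is annihilated by $\partial_{e_1}\partial_{e_2}-\frac12\sum_i\partial_{y_i}^2$. Using $e_1\Box e_2=0$ and $Q(y_i)e_2\in\BC e_1$, we obtain
\begin{equation}\label{quadric}
\sum_{i=1}^dd\tau(y_i\Box e_2)^2=0.
\end{equation}

\emph{Step 2: a condition on extremal weights.} Let $\fq=\BC e_1\oplus\fp^+_{12}\oplus\BC e_2$, a simple Jordan algebra of rank $2$, with the form $\mathsf b(z,z)=2\Delta_2(z)$. The derived algebra $\fs$ of $[\fq,\fq^*]$ is normalized by the Cartan subalgebra, and its action on $\fq$ identifies it with $\mathfrak{so}(\fq,\mathsf b)\simeq\mathfrak{so}(d+2,\BC)$. The element $y_i\Box e_2$ sends $e_1,y_j,e_2$ to $0,\frac12\delta_{ij}e_1,\frac12y_i$, so it equals $-\frac12e_1\wedge y_i$. Thus \eqref{quadric} says that $q(e_1)=0$ on $V$.

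Let $w$ be in the Weyl group of $\fk^\BC$. A vector of weight $w\Lambda$ is a highest weight vector for $\fs$ with respect to some positive system. By Lemma \ref{so}, $w\Lambda$ restricts to a weight $(\pm k,\ldots,\pm k)$ of $\fs$, where $k$ may depend on $w$, and $k\le\frac12$ for odd $d$. If $d\ge2$, choose weight vectors $f_j$ with $f_1=e_1$ and $f_{-1}=e_2$, and let $\beta,\beta'$ be the roots of $f_1\wedge f_{\pm2}$. They are orthogonal compact roots with $\beta+\beta'=\gamma_1-\gamma_2$, and
\begin{equation}\label{ortho}
\langle w\Lambda,\beta\rangle\langle w\Lambda,\beta'\rangle=0\qquad\text{for all }w.
\end{equation}

\emph{Step 3: the individual groups.} We use the standard coordinates for $\Lambda$.
\begin{itemize}
\item For $Spin_0(2,n)$ we have $\fs=\mathfrak{so}(n,\BC)$, and Lemma \ref{so} is the assertion.
\item For $Sp(r,\BR)$, $\fs$ is the $\mathfrak{sl}_2$ of a compact root. So $|\Lambda_i-\Lambda_j|\le1$ for all $i,j$, and $V$ is an exterior power up to a character.
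\item For $SU(q,s)$, the roots $\beta$ and $\beta'$ belong to different simple factors of $\fk^\BC$. By \eqref{ortho}, one of these factors acts trivially.
\item For $SO^*(2s)$, $s\ge4$, \eqref{ortho} says that $(\Lambda_i-\Lambda_j)(\Lambda_{i'}-\Lambda_{j'})=0$ for any four distinct indices. The choice $(1,s,2,s-1)$ gives $\Lambda_2=\cdots=\Lambda_{s-1}$. The choice $(1,2,s-1,s)$ gives $\Lambda_1=\Lambda_2$ or $\Lambda_{s-1}=\Lambda_s$. So $V$ is a symmetric power or its dual, up to a character.
\item For $E_{6(-14)}$ we have $\gamma_1-\gamma_2=\varepsilon_2+\varepsilon_3+\varepsilon_4+\varepsilon_5$. After a permutation of coordinates, \eqref{ortho} gives $(\Lambda_1+\Lambda_3)(\Lambda_2+\Lambda_4)=0$. Hence $\Lambda_2=\cdots=\Lambda_5=0$.
\item For $E_{7(-25)}$ the compact roots form a system $E_6$, in which the roots orthogonal to a given one form a system $A_5$. So the Weyl group is transitive on ordered pairs of orthogonal roots. By \eqref{ortho}, the $E_6$-part of $\Lambda$ is proportional to every root to which it is not orthogonal. Since $E_6$ is irreducible, this forces it to be zero.\qedhere
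\end{itemize}
\end{proof}

\section{Analytic continuation of holomorphic discrete series}
Every nonzero $\fg^\BC$-submodule of $\cP(\fp^+,V)$ contains the constants. By Lemma \ref{rec}(1), the submodule which they generate is the image of $S_\lambda$. So $\cP(\fp^+,V)$ is irreducible exactly when $S_\lambda$ is invertible. For real $\lambda$, a nonzero unitary subrepresentation of $\cO(D,V)$ exists exactly when $K_\lambda$ is a positive definite kernel, that is, when $S_\lambda\ge0$; see \cite[Section 6]{N}. We apply this to the case left open in \cite{N}, with the notation of Section 5.

\begin{corollary}
Let $G=E_{6(-14)}$ and $V=\BC_{-k/2}\boxtimes\cH^k(\BR^{10})$ with $k\ge1$. For $\lambda\in\BZ$ put
\[ M_i(\lambda)=\bigoplus_{a_i\le s_i-\lambda}W_{\bm,\bk}\qquad(i=1,2,3,4). \]
\begin{enumerate}
\item[(1)] Each $M_i(\lambda)$ is a submodule, and $M_1(\lambda)\subset M_2(\lambda)$, $M_3(\lambda)\subset M_4(\lambda)$.
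\item[(2)] $\cP(\fp^+,V)$ is reducible if and only if $\lambda$ is an integer in $(-\infty,3-k]\cup[5-k,4]\cup[8-k,7]$.
\item[(3)] A nonzero unitary submodule exists if and only if $\lambda\in\{4\}\cup[7,\infty)$. For $\lambda=4$ it is $M_3(4)$, and for $\lambda=7$ it is $M_4(7)$.
\end{enumerate}
\end{corollary}
\begin{proof}
The conditions in \eqref{e6types} imply $a_1\ge a_2\ge k\ge a_3\ge a_4\ge0$, which gives the inclusions. Every such integer vector occurs, as one sees by taking $\bk=(k-a_3,0,a_3-a_4,a_4)$. The operator $\partial_v$ is the Fischer adjoint of $\ell_v$, so it does not increase any $a_i$. By \eqref{step}, $\cD_v$ cannot increase $a_i$ beyond $s_i-\lambda$. This proves (1).

By Theorem \ref{e6}, the eigenvalues of $S_\lambda$ are
\[ (\lambda+k)_{a_1-k}(\lambda+k-3)_{a_2-k}(\lambda-4)_{a_3}(\lambda-7)_{a_4}. \]
Their zeros give (2). The vectors $(k,k,1,0)$ and $(k,k,1,1)$ give the eigenvalues $\lambda-4$ and $(\lambda-4)(\lambda-7)$, so the condition in (3) is necessary. For $\lambda>7$ all eigenvalues are positive. For $\lambda=4$ those with $a_3=0$ are positive and the rest vanish. For $\lambda=7$ the same holds with $a_4$ in place of $a_3$.
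\end{proof}

The sets of parameters in (2) and (3) can also be obtained from \cite{Jan,EHW,Jak}, and the $K$-types of certain singular unitary modules are studied in \cite{PZ}. We make no claim about the irreducibility of the higher subquotients.

\begin{thebibliography}{99}
\bibitem{BOO} T. Branson, G. \'Olafsson and B. \O rsted, Spectrum generating operators and intertwining operators for representations induced from a maximal parabolic subgroup. J. Funct. Anal. 135 (1996), 163--205.
\bibitem{C} J.-L. Clerc, Laplace transform and unitary highest weight modules. J. Lie Theory 5 (1995), 225--240.
\bibitem{C2} J.-L. Clerc, Vector-valued holomorphic discrete series and the Laplace transform: an example. arXiv:2206.07407.
\bibitem{EHW} T. Enright, R. Howe and N. Wallach, A classification of unitary highest weight modules. Progr. Math. 40, Birkh\"auser, 1983, 97--143.
\bibitem{FK0} J. Faraut and A. Kor\'anyi, Function spaces and reproducing kernels on bounded symmetric domains. J. Funct. Anal. 88 (1990), 64--89.
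\bibitem{FK} J. Faraut and A. Kor\'anyi, Analysis on symmetric cones. Oxford University Press, 1994.
\bibitem{GK} K. I. Gross and R. A. Kunze, Bessel functions and representation theory II. J. Funct. Anal. 25 (1977), 1--49.
\bibitem{HZZ} R. van Haastrecht, G. Zhang and Y. Zhao, Commutativity of invariant differential operators on vector bundles on Hermitian symmetric spaces. arXiv:2602.14864.
\bibitem{HN} J. Hilgert and K.-H. Neeb, Vector valued Riesz distributions on Euclidian Jordan algebras. J. Geom. Anal. 11 (2001), 43--75.
\bibitem{HLZ} S. Hwang, Y. Liu and G. Zhang, Hilbert spaces of tensor-valued holomorphic functions on the unit ball of $\BC^n$. Pacific J. Math. 214 (2004), 303--322.
\bibitem{Jak} H. P. Jakobsen, Hermitian symmetric spaces and their unitary highest weight modules. J. Funct. Anal. 52 (1983), 385--412.
\bibitem{Jan} J. C. Jantzen, Kontravariante Formen auf induzierten Darstellungen halbeinfacher Lie-Algebren. Math. Ann. 226 (1977), 53--65.
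\bibitem{L} O. Loos, Jordan pairs. Lecture Notes in Math. 460, Springer, 1975.
\bibitem{N} R. Nakahama, Norm computation and analytic continuation of vector valued holomorphic discrete series representations. J. Lie Theory 26 (2016), 927--990. Numbering as in arXiv:1506.05919.
\bibitem{OZ} B. \O rsted and G. Zhang, Reproducing kernels and composition series for spaces of vector-valued holomorphic functions. Pacific J. Math. 171 (1995), 493--510.
\bibitem{PZ} P. Pand\v zi\'c and G. Zhang, On the $K$-types of certain families of unitary highest weight representations of Hermitian Lie groups. arXiv:2610.04505.
\bibitem{R} D. J. Rowe, Vector coherent state representations and their inner products. arXiv:1207.0126.
\bibitem{RRC} D. J. Rowe, G. Rosensteel and R. Carr, Analytical expressions for the matrix elements of the non-compact symplectic algebra. J. Phys. A 17 (1984), L399--L403.
\bibitem{Z} G. Zhang, Some recurrence formulas for spherical polynomials on tube domains. Trans. Amer. Math. Soc. 347 (1995), 1725--1734.
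\end{thebibliography}
\end{document}
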